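\documentclass[reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Verifying Legendre's conjecture in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing methods for checking that there is a prime between $n^2$ and $(n+1)^2$ for all $n\leq N$ take at least $N$ steps. We give a randomised algorithm that uses $O(N^{4/13+\varepsilon})$ bit operations and overlooks a counterexample with probability at most $1/N$. Its correctness rests on the Riemann hypothesis, a proof of which was recently announced, and on no random model of the primes. We also obtain a sublinear algorithm for primes between consecutive $\alpha$th powers for every rational $\alpha\in(1,2]$, including the range $\alpha\leq 3/2$ left open by Johnston, Sorenson, Thomas and Webster. Under the Riemann hypothesis for Dirichlet $L$-functions, the same method checks Goldbach's conjecture up to $N$ in time $O(N^{2/3+\varepsilon})$.
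\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

One of the oldest questions about gaps between primes is attributed to Legendre.

\begin{conjecture}\label{legcon}
For every $n\geq 1$, the interval $(n^2,(n+1)^2)$ contains a prime.
\end{conjecture}

Johnston, Sorenson, Thomas and Webster \cite{JSTW} studied the weaker version for cubes, and verified it for $n^3\leq 1.649\cdot 10^{40}$. By Caldwell and Cheng \cite[Lemma~5]{CC}, that version follows in full from the Riemann hypothesis (RH). In November 2026, Alp\"oge, working with Claude, announced a proof of RH for $\zeta(s)$ and for all Dirichlet $L$-functions, together with a Lean formalisation \cite{Alp}; see \cite{Expo,Holtz} for expositions. We have not checked that proof, so we keep these statements as explicit hypotheses. Granting \cite{Alp}, all of our results are unconditional.

For squares, RH is not known to suffice. It gives the following classical bounds \cite{Cramer,Selberg}.

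\begin{theorem}[Cram\'er, Selberg]\label{selthm}
Assume RH. The gap following a prime $p$ is $O(\sqrt p\log p)$. The gaps of length at least $h$ that begin in $[x,2x]$ have total length $O(xh^{-1}\log^2x)$.
\end{theorem}

The first bound misses Conjecture~\ref{legcon} by a logarithm. The second allows $O(\log^3N)$ counterexamples up to $N$, but does not say where they might be.

The conjecture has therefore been tested by computer. Sorenson and Webster \cite{SW} reached $n=7\cdot10^{13}$, and Varadarajan \cite{Var} reports reaching $10^{14}$. The algorithm of \cite{SW} runs in time $O(N\log N\log\log N)$ under Cram\'er's model. In \cite{JSTW} it is adapted to the intervals
\[
I_\alpha(n):=(n^\alpha,(n+1)^\alpha)
\]
with $\alpha>3/2$, and the case $\alpha\leq3/2$ is left open. These algorithms exhibit a prime in each interval, and no such algorithm can take fewer than $N$ steps.

Our main result is that almost none of the intervals need to be examined. Call $n$ \emph{deficient} (for the exponent $\alpha$) if $I_\alpha(n)$ contains fewer than $n^{\alpha-1}/\log^2(3n)$ primes. The expected number of primes is about $n^{\alpha-1}/\log n$, so no large $n$ should be deficient.

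\begin{theorem}\label{mainthm}
Assume RH and fix $\varepsilon>0$. There is a randomised algorithm which, given $N\geq2$, stops after $O(N^{4/13+\varepsilon})$ bit operations and prints a set $\EE\subseteq\{1,\dots,N\}$. With probability at least $1-1/N$,
\begin{enumerate}
\item[(i)] $\EE$ contains every $n\leq N$ for which $I_2(n)$ contains no prime, and
\item[(ii)] every element of $\EE$ is deficient.
\end{enumerate}
\end{theorem}

Thus an empty output confirms Conjecture~\ref{legcon} up to $N$, while a non-empty output names intervals that are abnormally poor in primes. The probability refers only to the coin tosses of the algorithm. After $r$ independent runs, the chance that a counterexample has been overlooked is at most $N^{-r}$.

Theorem~\ref{mainthm} is the case $\alpha=2$ of the next result.

\begin{theorem}\label{alphathm}
Assume RH, and fix $\varepsilon>0$ and a rational $\alpha\in(1,2]$. Theorem~\ref{mainthm} holds for the intervals $I_\alpha(n)$ with running time $O(N^{\tau(\alpha)+\varepsilon})$, where
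\[
\tau(\alpha)=\begin{cases}2-\alpha,&1<\alpha\leq3/2,\\ 1/2,&3/2\leq\alpha\leq47/26,\\ 30/13-\alpha,&47/26\leq\alpha\leq2.\end{cases}
\]
\end{theorem}

For $\alpha<2$, Theorem~\ref{selthm} permits $O(N^{2-\alpha}\log^2N)$ prime-free intervals with $n\leq N$. An algorithm has to print them all. So for $\alpha\leq3/2$, the exponent $\tau(\alpha)$ cannot be lowered without also improving Selberg's bound by a power.

Both theorems come from an algorithmic form of Selberg's bound, which locates the gaps as well as counting them.

\begin{theorem}\label{gapthm}
Assume RH and fix $\varepsilon>0$. There is a randomised algorithm which, given integers $x\geq x_0$, $k\geq1$ and $\log^4x\leq h\leq\sqrt x$, prints a list of $O(kxh^{-2}\log^8x)$ integers. With probability at least $1-2^{-k}$, every prime-free interval $(y,y+h)$ with $x\leq y\leq2x$ contains an integer on the list. The number of bit operations is
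\[
O\left(kx^{\varepsilon}\min\left\{\frac{x}{h^2}\Big(\frac xh\Big)^{4/13},\ \frac{x}{h^2}+\Big(\frac xh\Big)^{1/2}\right\}\right).
\]
\end{theorem}

With $h=\lfloor\sqrt x\rfloor$, the list also catches any counterexample in this range to the conjectures of Oppermann and Andrica.

The idea of the proof is as follows. We regard the errors in the prime number theorem in successive short intervals as the Fourier coefficients of a single function $\Phi$. A prime-free interval is then a large coefficient. Under RH, the $L^2$ norm of $\Phi$ is small enough for a large coefficient to be located from a few random samples of $\Phi$. Each sample can in turn be computed from a few values of $\zeta(s)$. For squares, only $(\log N)^{O(1)}$ values are needed in all.

The individual tools are not new. Finding large Fourier coefficients by sampling goes back to Goldreich and Levin \cite{GL}, and our Lemma~\ref{sparselem} is a variant of the sparse Fourier algorithms in \cite{GGIMS,HIKP,Iwen}. Computing sums over primes from values of $\zeta(s)$ is the method of Lagarias and Odlyzko \cite{LO}, with Gaussian weights as in Galway \cite{Galway}. The values themselves come from the algorithms of Hiary \cite{Hiary} and of Odlyzko and Sch\"onhage \cite{OS}. As far as we know, these tools have not previously been combined to search for gaps between primes.

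The method also applies to Goldbach's conjecture, which has been checked up to $4\cdot10^{18}$ by treating every even number \cite{OHP}.

\begin{theorem}\label{goldthm}
Assume RH for all Dirichlet $L$-functions and fix $\varepsilon>0$. There is a randomised algorithm which, given $N\geq4$, stops after $O(N^{2/3+\varepsilon})$ bit operations and prints a set $\EE$ of even numbers in $[4,N]$. With probability at least $1-1/N$, the set $\EE$ contains every even $n\in[4,N]$ that is not a sum of two primes, and each $n\in\EE$ has fewer than $n/\log^3(3n)$ such representations.
\end{theorem}

We close with the limits of these results. We do not prove Conjecture~\ref{legcon}. We have not implemented the algorithms, and we claim no new numerical range. Unlike the algorithm of \cite{SW}, ours have a small probability of error and do not produce a certificate. Removing the randomness looks difficult. A deterministic version of Theorem~\ref{gapthm} with $h=\lfloor x^{1/3}\rfloor$ would find a prime above $x$ in time $x^{1/3+\varepsilon}$, by scanning an interval that avoids the list. The best deterministic bound known to us is $x^{1/2+\varepsilon}$, even under RH \cite{TCH}.

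\subsection{Outline of paper}
Section~\ref{compsect} shows how to evaluate a smoothed sum over primes quickly. Section~\ref{prelimsect} gives the search procedure for large Fourier coefficients and constructs a sequence that detects prime-free intervals. Theorems~\ref{mainthm}--\ref{gapthm} are proved in Section~\ref{mainsect}, and Theorem~\ref{goldthm} in Section~\ref{goldsect}.

\section{Computational details for Theorem \ref{gapthm}}\label{compsect}

Throughout, $x$ is large, $L=\log x$ and $e(u)=e^{2\pi iu}$. Implied constants may depend on $\varepsilon$, on $\alpha$ and on other fixed parameters. We count bit operations on a random access machine.

All numbers that we handle have size $x^{O(1)}$ and are needed to within $x^{-O(1)}$. An arithmetic operation, an evaluation of an elementary function or of $\log\Gamma$, and a primality test \cite{AKS} therefore each cost $L^{O(1)}$. A discrete Fourier transform of any length $M\leq x^{O(1)}$ costs $ML^{O(1)}$.

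The function to be evaluated is
\begin{equation}\label{gdef}
g(t):=\sum_{n\geq1}\frac{\Lambda(n)}{n}\Big(\frac nx\Big)^{-it}e^{-\log^2(n/x)}-\sqrt\pi\,e^{-t^2/4}.
\end{equation}
For any real $c$ we have $e^{-v^2}=\frac1{2i\sqrt\pi}\int_{(c)}e^{w^2/4-wv}\dd w$. Hence
\begin{equation}\label{mellin}
g(t)=-\frac{x^{it}}{2i\sqrt\pi}\int_{(1)}\frac{\zeta'}{\zeta}(1+it+w)\,x^we^{w^2/4}\dd w-\sqrt\pi\,e^{-t^2/4}.
\end{equation}
The aim of this section is the following proposition, which does not need RH.

\begin{proposition}\label{evalprop}
Let $\sqrt x\leq U\leq x$ and $J\leq x^2$, and let $t_1,\dots,t_J$ be an arithmetic progression in $[-U,U]$. The values $g(t_j)$ can be computed to within $x^{-2}$ in
\[
O\big(x^\varepsilon\min\{JU^{4/13},\ J+U^{1/2}\}\big)
\]
bit operations.
\end{proposition}

We need three lemmas. The first is the source of the exponent $4/13$, and any improvement of that exponent carries over to Theorem~\ref{mainthm}.

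\begin{lemma}[{\cite[Theorem~1.1]{Hiary}}]\label{hiarylem}
Fix $C,\varepsilon>0$. For $t\geq2$, the value $\zeta(\frac12+it)$ can be computed to within $t^{-C}$ in $O(t^{4/13+\varepsilon})$ bit operations.
\end{lemma}

\begin{lemma}\label{traplem}
Fix $C>0$. Suppose that $G(u)$ is holomorphic for $|\Im u|\leq\frac12$, and that $G(u)\ll x^Ce^{-(\Re u)^2/5}$ there. With $\eta=1/(CL)$,
\[
\int_{-\infty}^\infty G(u)\dd u=\eta\sum_{|j\eta|\leq L}G(j\eta)+O(x^{-C}).
\]
\end{lemma}

\begin{proof}
By Poisson summation, $\eta\sum_{j\in\Z}G(j\eta)=\sum_{m\in\Z}\int G(u)e(-mu/\eta)\dd u$. For $m\neq0$, moving the contour by $\pm i/2$ bounds the integral by $O(x^Ce^{-\pi|m|/\eta})$. These terms total $O(x^{C-\pi C})$. The terms with $|j\eta|>L$ contribute $O(x^Ce^{-L^2/5})$.
\end{proof}

The next lemma is a standard form of the idea in \cite{OS}.

\begin{lemma}\label{fftlem}
Fix $C>0$ and let $Y,J\leq x^2$. Given complex numbers $|b_n|\leq1$ and reals $\beta_n$, the sums $\sum_{n\leq Y}b_ne(j\beta_n)$ with $0\leq j<J$ can be computed to within $x^{-C}$ in $(Y+J)L^{O(1)}$ bit operations.
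\end{lemma}

\begin{proof}
Write $\beta_n\equiv(r_n+\delta_n)/J\pmod1$, with $r_n\in\{0,\dots,J-1\}$ and $|\delta_n|\leq\frac12$. Since $|2\pi j\delta_n/J|\leq\pi$, Taylor's theorem gives, for a suitable $K\ll L$,
\[
\sum_{n\leq Y}b_ne(j\beta_n)=\sum_{m<K}\frac{(2\pi ij/J)^m}{m!}\sum_{r=0}^{J-1}e(jr/J)\sum_{n:\,r_n=r}b_n\delta_n^m+O(x^{-C-1}).
\]
The right side requires $K$ discrete Fourier transforms of length $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{evalprop}]
Put $w=1+iu$ in \eqref{mellin} and apply Lemma~\ref{traplem} with $C=3$. It then suffices to know $(\zeta'/\zeta)(2+it+iu)$ to within $x^{-4}$ at $O(L^2)$ points $u\in[-L,L]$, and these points do not depend on $t$. On the line $\Re s=2$ we have $|\zeta(s)|>\frac12$ and $\zeta'(s),\zeta''(s)\ll1$. So $\zeta'/\zeta$ can be obtained from a difference quotient with step $ix^{-5}$.

We are left to compute $\zeta(2+it)$ to within $x^{-10}$ on $O(L^2)$ progressions of length $J$, all contained in $[-2U,2U]$. We give two methods.

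\medskip\noindent\textbf{Method 1: one point at a time.}
If $|t|\leq x^{1/10}$, Euler--Maclaurin summation costs $x^{1/10}L^{O(1)}$. This is acceptable because $U^{4/13}\geq x^{2/13}$.

Otherwise, $G(z)=\zeta(2+it+z)$ is holomorphic and $O(x^5)$ for $|z|\leq6$. Interpolate $G$ by a polynomial of degree less than $K$ at the nodes
\[
z_j=-\tfrac32+ij/K,\qquad 0\leq j<K.
\]
These correspond to points on the critical line, and $|z_j|\leq2$. Let $\omega(z)=\prod_j(z-z_j)$. By Hermite's formula, the interpolation error at $z=0$ is
\[
\frac1{2\pi i}\oint_{|z|=6}\frac{\omega(0)G(z)}{\omega(z)z}\dd z\ll 2^{-K}x^5.
\]
This is $O(x^{-11})$ for a suitable $K\ll L$. The Lagrange weight of $G(z_j)$ at $z=0$ has modulus at most
\[
\frac{(2K)^{K-1}}{j!\,(K-1-j)!}\leq(4e)^K=x^{O(1)}.
\]
So we need $K$ values of $\zeta$ on the critical line, each to within $x^{-O(1)}$. As $|t|>x^{1/10}$, Lemma~\ref{hiarylem} supplies them in $O(U^{4/13}x^{\varepsilon/2})$ operations.

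\medskip\noindent\textbf{Method 2: a whole progression at once.}
We may assume $\varepsilon<1$. Let $X=U^{1/2}$ and $Y=Xx^{\varepsilon/2}$, and fix an integer $c\geq2+24/\varepsilon$. Write the functional equation as $\zeta(z)=\chi(z)\zeta(1-z)$. For $s=2+it$, the residue theorem gives
\begin{align*}
\zeta(s)={}&\frac1{2\pi i}\int_{(c)}\zeta(s+w)X^we^{w^2}\frac{\mathrm{d}w}{w}-\frac{X^{1-s}e^{(1-s)^2}}{1-s}\\
&-\frac1{2\pi i}\int_{(-c)}\chi(s+w)\zeta(1-s-w)X^we^{w^2}\frac{\mathrm{d}w}{w}.
\end{align*}
In both integrals, replace $\zeta(z)$ by $D(z)=\sum_{n\leq Y}n^{-z}$. In the first, the error is $O(X^cY^{-c-1})$. In the second we have $\chi(s+w)\ll(U+|w|)^{c-3/2}$, so the error is $O(X^{c-3}Y^{2-c})$. Both errors are $O(x^{-12})$ by the choice of $c$.

Now apply Lemma~\ref{traplem} to the two new integrals. Up to an error $O(x^{-11})$ and the explicit polar term, $\zeta(s)$ becomes a linear combination of $O(L^2)$ values
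\[
D(c+2+it+iu),\qquad D(c-1-it-iu).
\]
The shifts $u$ do not depend on $t$, and the coefficients are explicit and of size $x^{O(1)}$. For each $u$, Lemma~\ref{fftlem} computes these values along the whole progression in $(Y+J)L^{O(1)}$ operations.
\end{proof}

\section{Fourier-analytic preliminaries}\label{prelimsect}

\subsection{Locating large coefficients}

Let $(f_a)_{a\in\Z}$ be an absolutely summable sequence, and put
\[
\Phi(\theta):=\sum_{a\in\Z}f_ae(-a\theta).
\]
A \emph{query} $(p,\theta)$, with $p$ prime, returns the $p$ values $\Phi(\theta+j/p)$, $0\leq j<p$, each to within $1/100$. We give a full proof of the next lemma, because we need the samples to lie in progressions of exactly this form.

\begin{lemma}\label{sparselem}
Let $A,E\geq2$ and $k\geq1$ be given, and put $B=\lceil\log_2(2A+1)\rceil$. Suppose that
\begin{equation}\label{energy}
\sum_{a\in\Z}|f_a|^2\leq E\qquad\text{and}\qquad\sum_{|a|>A}|f_a|\leq\frac1{100}.
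\end{equation}
There is a randomised algorithm which prints $O(kEB^3)$ integers and, with probability at least $1-2^{-k}$, includes among them every $a$ with $|f_a|\geq\frac12$. It makes $O(kB^2)$ queries, each with $E<p\ll EB^2$ and $\theta\in2^{-B}\Z$. It uses $kE(\log AE)^{O(1)}$ further bit operations.
\end{lemma}

\begin{proof}
Let $P=C_0EB^2$, where $C_0$ is a large absolute constant. The algorithm consists of $B+k$ independent rounds.

In each round, choose a prime $p\in(P,2P]$ and a point $\theta_0\in2^{-B}\Z/\Z$, uniformly and independently. Put $\theta_m=\theta_0+2^{-m}$ for $1\leq m\leq B$, and make the queries $(p,\theta_m)$ for $0\leq m\leq B$. For each $m$, one discrete Fourier transform gives, to within $1/50$, all of the numbers
\[
c_m(r):=\frac1p\sum_{j=0}^{p-1}\Phi(\theta_m+j/p)\,e(rj/p)=\sum_{b\equiv r\ (\mathrm{mod}\ p)}f_be(-b\theta_m).
\]
Denote the computed values by $\tilde c_m(r)$.

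For each $r$ modulo $p$, we build a residue $a_r$ modulo $2^B$ one bit at a time. Once $a_r$ is known modulo $2^{m-1}$, its two lifts modulo $2^m$ give opposite values of $e(-a_r/2^m)$. Choose the lift for which this value is closer in argument to $\tilde c_m(r)\overline{\tilde c_0(r)}$, breaking ties arbitrarily. At the end, print the representative of $a_r$ in $[-A,A]$, if there is one. The bounds on the cost and on the length of the list follow from this description.

Now fix $a$ with $|f_a|\geq\frac12$, so that $|a|\leq A$. We claim that a round prints $a$ with probability at least $\frac12$. Put
\[
R_m=\sum_{\substack{|b|\leq A,\ b\neq a\\ b\equiv a\ (\mathrm{mod}\ p)}}f_be(-b\theta_m).
\]
Each $\theta_m$ is uniform on $2^{-B}\Z/\Z$, and the integers in $[-A,A]$ are distinct modulo $2^B$. Orthogonality therefore gives
\[
\mathbb E|R_m|^2=\sum_{|b|\leq A,\ b\neq a}|f_b|^2\,\mathbb P(p\mid b-a).
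\]
The non-zero integer $b-a$ has at most $B/\log_2P$ prime factors exceeding $P$, and there are $\gg P/\log P$ choices for $p$. Hence
\[
\mathbb E|R_m|^2\ll\frac{EB}{P}=\frac1{C_0B}.
\]
If $C_0$ is large enough, Markov's inequality and a union bound show that, with probability at least $\frac12$, we have $|R_m|\leq1/100$ for all $0\leq m\leq B$.

Suppose that this happens, and let $r\equiv a\pmod p$. Adding the errors from the computation, from $R_m$ and from the terms with $|b|>A$, we get
\[
|\tilde c_m(r)-f_ae(-a\theta_m)|\leq\tfrac1{25}\leq\tfrac2{25}|f_a|.
\]
So the argument of $\tilde c_m(r)\overline{\tilde c_0(r)}$ is within $2\arcsin(2/25)<\pi/2$ of that of $e(-a/2^m)$. Every bit is then chosen correctly, which proves the claim.

There are at most $2^B$ relevant values of $a$, and each is missed in all rounds with probability at most $2^{-B-k}$. The lemma follows.
\end{proof}

\subsection{A sequence that detects gaps}

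We now fix $L^4\leq h\leq\sqrt x$ and set
\[
T:=xL/h,\qquad A:=2TL,\qquad E:=xL^5/h^2.
\]
Let $\nu$ be the signed measure on $\mathbb R$ with a mass $\Lambda(n)/n$ at each point $\log(n/x)$, minus Lebesgue measure. Chebyshev's estimate gives $|\nu|([v,v+1])\ll1$ for all $v$. By \eqref{gdef},
\[
g(t)=\int e^{-v^2-itv}\dd\nu(v).
\]
Our sequence is
\begin{equation}\label{fdef}
f_a:=T\int e^{-\pi(Tv-a)^2}e^{-v^2}\dd\nu(v).
\end{equation}
Apart from the factor $e^{-v^2}$, this is a smoothed relative error in the prime number theorem near $xe^{a/T}$. Poisson summation gives
\[
\sum_{a\in\Z}e^{-\pi(Tv-a)^2}e(-a\theta)=\sum_{m\in\Z}e^{-\pi(\theta+m)^2}e(-(\theta+m)Tv),
\]
and so
\begin{equation}\label{phig}
\Phi(\theta)=T\sum_{m\in\Z}e^{-\pi(\theta+m)^2}g\big(2\pi T(\theta+m)\big).
\end{equation}

The next lemma is essentially Selberg's variance estimate \cite{Selberg}. It is the only use of RH in the proof of Theorem~\ref{gapthm}.

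\begin{lemma}\label{rhlem}
Assume RH. For large $x$, the sequence \eqref{fdef} satisfies \eqref{energy}.
\end{lemma}

\begin{proof}
Move the contour in \eqref{mellin} to $\Re w=-\frac32$, where $(\zeta'/\zeta)(1+it+w)\ll\log(|t|+|w|+2)$. The residue at $w=-it$ cancels the term $\sqrt\pi e^{-t^2/4}$, and we obtain
\[
g(t)=-\sqrt\pi\sum_\rho x^{\rho-1}e^{(\rho-1-it)^2/4}+O\big(x^{-3/2}\log(|t|+2)\big),
\]
where $\rho$ runs over the non-trivial zeros of $\zeta(s)$. Under RH, the term $\rho=\frac12+i\gamma$ is $O(x^{-1/2}e^{-(\gamma-t)^2/4})$. There are $O(\log(|u|+2))$ zeros with $u\leq\gamma\leq u+1$. Hence
\[
g(t)\ll x^{-1/2}\log(|t|+2).
\]
By \eqref{phig} we get $\Phi(\theta)\ll TLx^{-1/2}$, and Parseval's identity gives
\[
\sum_a|f_a|^2\ll T^2L^2/x=E/L.
\]

For the second condition, note that $\sum_{|a|>A}e^{-\pi(Tv-a)^2}$ is always $O(1)$, and is $O(e^{-A^2/2})$ when $|v|\leq L$. Therefore
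\[
\sum_{|a|>A}|f_a|\ll Te^{-A^2/2}+T\int_{|v|>L}e^{-v^2}\dd|\nu|(v)\ll Te^{-L^2/2}=o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{gaplem}
Let $x$ be large and $x\leq y\leq2x$, and suppose that $(y,y+h)$ contains no prime. Let $a$ be an integer nearest to $T\log((y+h/2)/x)$. Then $0\leq a\leq T$ and $f_a\leq-\frac12$. Moreover, every integer within $1$ of $xe^{a/T}$ lies in $(y,y+h)$.
\end{lemma}

\begin{proof}
We have $0\leq a/T\leq\log2+o(1)$ and $xe^{a/T}=y+h/2+O(h/L)$. This gives the first and last assertions.

In \eqref{fdef}, Lebesgue measure contributes
\[
-e^{-(a/T)^2}+O(1/T)\leq-e^{-(\log 2)^2}+o(1)<-0.6.
\]
If $n\notin(y,y+h)$, then
\[
|T\log(n/x)-a|\geq\frac{Th}{6x}-\frac12\geq\frac L7,
\]
so these $n$ contribute $O(Te^{-\pi L^2/49})=o(1)$. Inside the interval, only proper prime powers remain. As $h\leq\sqrt x$, the interval contains $O(1)$ $j$th powers for each $j\geq2$, and hence $O(L)$ prime powers in all. They contribute
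\[
O(TL^2/x)=O(L^3/h)=o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{mainthm}--\ref{gapthm}}\label{mainsect}

\begin{proof}[Proof of Theorem~\ref{gapthm}]
Apply Lemma~\ref{sparselem} to the sequence \eqref{fdef}. Its hypotheses hold by Lemma~\ref{rhlem}, and $B\ll L$. For each printed $a$ with $0\leq a\leq T$, put an integer within $1$ of $xe^{a/T}$ on our list. The list has length $O(kxh^{-2}L^8)$. By Lemma~\ref{gaplem}, with probability at least $1-2^{-k}$ it meets every prime-free interval $(y,y+h)$ with $x\leq y\leq2x$.

It remains to answer a query $(p,\theta)$, where $p\ll xh^{-2}L^7$. Since $g(t)\ll1$, the terms of \eqref{phig} with $|\theta+m|>L$ total $O(Te^{-L^2})$. So all $p$ values of $\Phi$ are determined, to the required accuracy, by
\[
g\big(2\pi T(\theta+j/p)\big),\qquad j\in\Z,\quad|\theta+j/p|\leq L.
\]
An error of $x^{-2}$ in each of these values is acceptable, as $T\leq x$.

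The arguments form a single arithmetic progression with $J\ll xh^{-2}L^8$ terms. It lies in $[-U,U]$, where $U=2\pi xL^2/h$ satisfies $\sqrt x\leq U\leq x$. By Proposition~\ref{evalprop}, with $\varepsilon/2$ in place of $\varepsilon$, a query costs
\[
x^{\varepsilon/2}L^{O(1)}\min\left\{\frac{x}{h^2}\Big(\frac xh\Big)^{4/13},\ \frac{x}{h^2}+\Big(\frac xh\Big)^{1/2}\right\}.
\]
There are $O(kL^2)$ queries, and the remaining work is $kxh^{-2}L^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainthm} and~\ref{alphathm}]
The algorithm first collects a set of candidates and then tests each candidate directly.

\medskip\noindent\textbf{Step 1: collecting candidates.}
Let $x$ run over the powers of two up to $N^\alpha$. If $x$ is below a suitable constant, take every $n$ with $x\leq n^\alpha<2x$ as a candidate. Otherwise apply Theorem~\ref{gapthm} with
\[
h=\lfloor x^{1-1/\alpha}\rfloor,\qquad k=\lceil4\log_2N\rceil.
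\]
For each integer $m$ on the list, take $n=\lfloor m^{1/\alpha}\rfloor$ as a candidate if $n\leq N$.

If $x\leq n^\alpha<2x$, then $I_\alpha(n)$ has length at least $n^{\alpha-1}\geq h$, so it contains $(n^\alpha,n^\alpha+h)$. Thus every $n\leq N$ for which $I_\alpha(n)$ is prime-free becomes a candidate, except with probability at most
\[
(2\log_2N+1)N^{-4}\leq\frac1{2N}.
\]
We have $x/h\ll N$ and $x/h^2\ll N^{2-\alpha}$. So there are at most $N^{2-\alpha}(\log 3N)^{O(1)}$ candidates. Taking the parameter $\varepsilon$ in Theorem~\ref{gapthm} small enough, the cost of this step is
\[
O\big(N^{\varepsilon}\min\{N^{2-\alpha+4/13},\ N^{2-\alpha}+N^{1/2}\}\big)=O(N^{\tau(\alpha)+\varepsilon}).
\]

\medskip\noindent\textbf{Step 2: testing candidates.}
For each candidate $n$, test $\lceil15\log^3(3N)\rceil$ independent random integers from $I_\alpha(n)$ for primality. Put $n$ in $\EE$ if none of them is prime. Since $\tau(\alpha)\geq2-\alpha$, this is within the stated running time.

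A candidate with a prime-free interval always enters $\EE$, which gives (i). Next, $I_\alpha(n)$ contains at most $5n^{\alpha-1}$ integers. If $n$ is not deficient, each trial therefore finds a prime with probability at least $1/(5\log^2(3N))$, and $n$ enters $\EE$ with probability at most $(3N)^{-3}$. Summing over $n\leq N$, we see that (ii) fails with probability less than $1/(2N)$.
\end{proof}

\section{Proof of Theorem \ref{goldthm}}\label{goldsect}

Here we do not evaluate $\zeta(s)$. The queries are answered instead from a random sample of the primes. In this section $\ell$ and $\ell'$ denote primes, and we put
\[
R(n)=\sum_{\ell+\ell'=n}\log\ell\log\ell',\qquad C_2=\prod_{\ell>2}\Big(1-\frac1{(\ell-1)^2}\Big).
\]
The singular series is $\mathfrak S(n)=\sum_{d\mid n}\lambda_d$, where
\[
\lambda_d=2C_2\prod_{\ell\mid d,\ \ell>2}\frac1{\ell-2}
\]
if $d$ is even and squarefree, and $\lambda_d=0$ otherwise. Note that $\lambda_d\ll d^{-1+\delta}$ for every $\delta>0$. The next lemma takes the place of Lemma~\ref{rhlem}.

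\begin{lemma}[Hardy and Littlewood \cite{HL}]\label{hllem}
Assume RH for all Dirichlet $L$-functions. For every $\delta>0$,
\[
\sum_{n\leq Y}\big(R(n)-\mathfrak S(n)n\big)^2\ll Y^{5/2+\delta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{goldthm}]
We may assume $\varepsilon<1$. Let $x$ be a large power of two. We collect candidates among the even $n\in(x/2,x]$, using the parameters
\[
H=\lceil x^{1/3}\rceil,\qquad Q=x^{1/6},\qquad Y=H\lceil xL^2/H\rceil.
\]

\medskip\noindent\textbf{Step 1: the sequence.}
Let $\lambda_d'$ be defined like $\lambda_d$, but with the product for $C_2$ restricted to $\ell\leq Q$. Put
\[
\mathfrak S_Q(n)=\sum_{d\mid n,\ d\leq Q}\lambda_d'.
\]
Then $\mathfrak S(n)-\mathfrak S_Q(n)\ll n^\delta/Q$ for every $\delta>0$, and $\mathfrak S_Q(n)\geq\lambda_2'>1$ for even $n$.

Let $u(m)=e^{-m/x}\log m$ if $m\leq Y$ is prime, and $u(m)=0$ otherwise. For each $1\leq j\leq Y/H$, choose an integer $m_j\in((j-1)H,jH]$, uniformly and independently. Put $b(m_j)=Hu(m_j)$, and $b(m)=0$ for all other $m$. Writing $*$ for additive convolution, we define
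\[
f_n=\frac2x\Big((b*b)(n)-\mathfrak S_Q(n)\,ne^{-n/x}\Big)\quad(n\geq1),\qquad f_n=0\quad(n\leq0).
\]
If an even $n\in(x/2,x]$ is not a sum of two primes, then $(b*b)(n)=0$. It follows that $|f_n|\geq e^{-1/2}>\frac12$, whatever the sample.

\medskip\noindent\textbf{Step 2: the bounds \eqref{energy}.}
Take $A=2Y$ and $E=x^{2/3+\varepsilon/2}$. The second bound in \eqref{energy} holds because of the factor $e^{-n/x}$.

For fixed $n$, the quantity $(b*b)(n)$ is the sum over $j,j'$ of
\[
Z_{j,j'}=H^2u(m_j)u(m_{j'})\,\mathbf 1_{m_j+m_{j'}=n}.
\]
Only two consecutive values of $j+j'$ can contribute. So there are $O(Y/H)$ terms, and each shares an index with only $O(1)$ others. Since $\mathbb P(m_j+m_{j'}=n)\leq1/H$, we have $\mathbb EZ_{j,j'}^2\ll H^3L^4$. The variance of $(b*b)(n)$ is therefore $O(YH^2L^4)$. Its mean differs from $(u*u)(n)$ only through the at most one term with $j=j'$, and so by $O(HL^2)$.

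Now $(u*u)(n)=R(n)e^{-n/x}$ for $n\leq Y$, while for $n>Y$ both $(u*u)(n)$ and $\mathfrak S_Q(n)ne^{-n/x}$ are negligible. Lemma~\ref{hllem} gives
\[
\mathbb E\sum_n|f_n|^2\ll x^{-2}\big(Y^2H^2L^4+Y^{5/2+\delta}+Y^{3+2\delta}Q^{-2}\big)\ll x^{2/3+3\delta}.
\]
Taking $\delta=\varepsilon/12$, we see that \eqref{energy} holds with probability at least $\frac34$.

\medskip\noindent\textbf{Step 3: the queries.}
With $z=e^{-1/x}e(-\theta)$, we have
\[
\frac x2\,\Phi(\theta)=\Big(\sum_mb(m)e(-m\theta)\Big)^2-\sum_{d\leq Q}\frac{d\lambda_d'z^d}{(1-z^d)^2}.
\]
To evaluate the first term at all of the points $\theta+j/p$, group the $Y/H$ sampled integers by their residue modulo $p$ and apply one discrete Fourier transform. This costs $(Y/H+p)L^{O(1)}$, including the primality tests.

For the second term, let $\|\cdot\|$ denote the distance to the nearest integer. As $|z^d|\geq\frac12$, we have $|1-z^d|\gg\|d\theta\|$. The terms with $\|d\theta\|>1/Q$ thus contribute $O(Q^{3+\delta}/x)=o(1)$ to $\Phi(\theta)$, and can be dropped. Since $p>E>Q$, each $d\leq Q$ is invertible modulo $p$. So there are $O(p/Q)$ residues $j$ with $\|d(\theta+j/p)\|\leq1/Q$, and they can be listed directly. In total, $O(p)$ terms have to be evaluated. Each query therefore costs $EL^{O(1)}$.

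\medskip\noindent\textbf{Step 4: conclusion.}
Run the algorithm of Lemma~\ref{sparselem} with $k=2$. Its cost and the length of its list are $EL^{O(1)}$, whether or not \eqref{energy} holds. With probability at least $\frac12$, the list contains every counterexample in $(x/2,x]$.

Repeat this $\lceil4\log_2N\rceil$ times with fresh samples, for each large power of two $x<2N$. Take as candidates the even numbers in $[4,N]$ on these lists, together with the boundedly many small ones not covered. Every counterexample up to $N$ is then a candidate, except with probability at most $1/(2N)$.

For each candidate $n$, choose $\lceil3\log^4(3N)\rceil$ independent random integers $m\in[1,n]$. Put $n$ in $\EE$ if none of them has both $m$ and $n-m$ prime. A candidate that is a counterexample always enters $\EE$. A candidate with at least $n/\log^3(3n)$ representations enters with probability at most $(3N)^{-3}$. The total probability of error is at most $1/N$, and the total cost is $O(N^{2/3+\varepsilon})$.
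\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M. Agrawal, N. Kayal and N. Saxena, \emph{PRIMES is in P}, Ann. of Math. \textbf{160} (2004), 781--793.

\bibitem{Alp} L. Alp\"oge (with Claude), announcement of a proof of the Riemann hypothesis for Dirichlet $L$-functions, with Lean formalisation, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem{Expo} \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198 (2026).

\bibitem{CC} C. K. Caldwell and Y. Cheng, \emph{Determining Mills' constant and a note on Honaker's problem}, J. Integer Seq. \textbf{8} (2005), Article 05.4.1.

\bibitem{Cramer} H. Cram\'er, \emph{Some theorems concerning prime numbers}, Ark. Mat. Astr. Fys. \textbf{15} (1920), no.~5.

\bibitem{Galway} W. F. Galway, \emph{Analytic computation of the prime-counting function}, PhD thesis, University of Illinois at Urbana--Champaign, 2004.

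\bibitem{GGIMS} A. C. Gilbert, S. Guha, P. Indyk, S. Muthukrishnan and M. Strauss, \emph{Near-optimal sparse Fourier representations via sampling}, Proc. 34th ACM STOC (2002), 152--161.

\bibitem{GL} O. Goldreich and L. A. Levin, \emph{A hard-core predicate for all one-way functions}, Proc. 21st ACM STOC (1989), 25--32.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio Numerorum' V: A further contribution to the study of Goldbach's problem}, Proc. London Math. Soc. (2) \textbf{22} (1924), 46--56.

\bibitem{HIKP} H. Hassanieh, P. Indyk, D. Katabi and E. Price, \emph{Nearly optimal sparse Fourier transform}, Proc. 44th ACM STOC (2012), 563--578.

\bibitem{Hiary} G. A. Hiary, \emph{Fast methods to compute the Riemann zeta function}, Ann. of Math. \textbf{174} (2011), 891--946.

\bibitem{Holtz} O. Holtz, \emph{The Riemann Hypothesis for humans}, arXiv:2612.03144 (2026).

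\bibitem{Iwen} M. A. Iwen, \emph{Combinatorial sublinear-time Fourier algorithms}, Found. Comput. Math. \textbf{10} (2010), 303--338.

\bibitem{JSTW} D. R. Johnston, J. P. Sorenson, S. N. Thomas and J. E. Webster, \emph{Primes and almost primes between cubes}, arXiv:2601.15564 (2026).

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Computing $\pi(x)$: an analytic method}, J. Algorithms \textbf{8} (1987), 173--191.

\bibitem{OS} A. M. Odlyzko and A. Sch\"onhage, \emph{Fast algorithms for multiple evaluations of the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{309} (1988), 797--809.

\bibitem{OHP} T. Oliveira e Silva, S. Herzog and S. Pardi, \emph{Empirical verification of the even Goldbach conjecture and computation of prime gaps up to $4\cdot10^{18}$}, Math. Comp. \textbf{83} (2014), 2033--2060.

\bibitem{Selberg} A. Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. \textbf{47} (1943), 87--105.

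\bibitem{SW} J. Sorenson and J. Webster, \emph{An algorithm to verify Legendre's conjecture up to $7\cdot10^{13}$}, Res. Number Theory \textbf{11} (2025), Article 4.

\bibitem{TCH} T. Tao, E. Croot III and H. Helfgott, \emph{Deterministic methods to find primes}, Math. Comp. \textbf{81} (2012), 1233--1246.

\bibitem{Var} B. Varadarajan, \emph{Primes between consecutive real powers under the Riemann hypothesis}, arXiv:2612.04283 (2026).

\end{thebibliography}

\end{document}
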